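\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\fl}{\Phi}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Flag vectors of polytopes with few vertices and few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Upper Bound Theorem, a $d$-polytope with $n$ vertices has
$O(n^{\half{d}})$ faces.
It is an old problem to find the right exponent when the number of facets is
also at most $n$; joins of polygons show that it is at least
$\lfloor (d+1)/3\rfloor$.
Here it is proved that all face numbers and flag numbers of such a polytope are
$O(n^{c(d+1)})$, where $c=1-e^{-1/2}<0.3935$.
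This follows from an upper bound theorem that takes account of both the number
of vertices and the number of facets, and that lowers the exponent $\half{d}$
in every dimension $d\ge 6$.
The theorem also determines, up to logarithmic factors, how many facets are
needed to reach the order of the Upper Bound Theorem when $d$ is even or
$d\equiv 1\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

The $f$-vectors of simplicial polytopes were characterized by Billera and Lee
\cite{billera-lee} and Stanley \cite{stanley}.
For general polytopes one studies the flag vector, and there even the possible
orders of magnitude are unknown.
The basic nonlinear restriction is McMullen's Upper Bound Theorem
\cite{mcmullen}, by which the flag numbers of a $d$-polytope with $n$ vertices
are $O(n^{\half{d}})$.
The cyclic polytope attains this order, but it uses $\Theta(n^{\half{d}})$
facets to do so.

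Bayer \cite{bayer} showed that the flag vector of a multiplicial polytope is
determined by its $f$-vector, and computed the flag vectors of Bisztriczky's
ordinary polytopes \cite{bisz}.
These run from the multiplex, which has $n$ vertices, $n$ facets and $O(n)$
flags, to the cyclic polytope.
Throughout this range the number of flags is proportional to the number of
facets, as it is for all simplicial polytopes.
General polytopes can behave very differently: the middle of the face lattice
can be much larger than both of its ends.
Avis, Bremner and Seidel \cite{abs} call such examples {\em fat-lattice}
polytopes, and show that they are hard inputs for convex hull algorithms.

How large can the face lattice of a $d$-polytope be, if there are at most $n$
vertices and at most $n$ facets?
The best examples known are joins of polygons, with
$\Theta(n^{\lfloor (d+1)/3\rfloor})$ faces, and it has been asked whether they
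are optimal (see \cite{erickson}).
In dimension 4 this is the fatness problem \cite{ekz}, and an incidence theorem
of Edelsbrunner and Sharir \cite{edel-sharir} gives the bound $O(n^{4/3})$.
We know of no earlier upper bound whose exponent is less than $d/2-O(1)$.

In this paper we prove the bound $O(n^{0.3935(d+1)})$.
For large $d$ this closes more than three fifths of the gap between the
exponents $d/2$ and $d/3$.
It does not decide whether the joins of polygons are optimal.
The bound is a case of Theorem~\ref{main}, in which the numbers of vertices and
facets are independent parameters.

The idea of the proof is to play two ways of counting flags against each other.
A flag can be specified from the top down, by naming facets; this is efficient
when there are few facets.
It can also be specified by naming vertices in half of its faces; this is
efficient when the faces are large, since then the vertices can be taken from a
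small sample.
The halving goes back to McMullen's shelling argument, as presented by Seidel
\cite{seidel}, and the sampling is the $\varepsilon$-net method of Haussler and
Welzl \cite{haussler-welzl} and Clarkson and Shor \cite{clarkson-shor}.
What is new is a form of the halving that works for samples of many sizes at
once (Theorem~\ref{ordered}), and its application to all the faces of a flag.

The rest of this section collects the definitions and known results that we
use.
The dimension $d$ is fixed, and constants implied by $O$ and $\Theta$ may depend
on it.
Logarithms are natural.
We write $|F|$ for the number of vertices of a face $F$.

\begin{definition}
For $S\subseteq\{0,1,\ldots,d-1\}$, the {\em flag number} $f_S(P)$ of a
$d$-polytope $P$ counts the chains of faces whose set of dimensions is $S$.
A {\em complete flag} is a chain $F_0\subset F_1\subset\cdots\subset F_{d-1}$
with $\dim F_i=i$.
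The number of complete flags is denoted $\fl(P)$.
\end{definition}

Every chain extends to a complete flag, so $f_S(P)\le\fl(P)$ for all $S$.
It is therefore enough to bound $\fl(P)$.

\begin{definition}
Let $Q$ be a $q$-polytope whose vertices are linearly ordered, and let $w(F)$ be
the first vertex of the nonempty face $F$.
A complete flag $F_0\subset\cdots\subset F_{q-1}$ of $Q$ is {\em pulled} if
$w(F_i)\notin F_{i-1}$ for $1\le i\le q-1$.
\end{definition}

In a pulled flag $w(F_i)$ strictly precedes $w(F_{i-1})$, and $F_i$ is the
smallest face containing $w(F_0)$, \ldots, $w(F_i)$.
So the flag is determined by the set $\{w(F_0),\ldots,w(F_{q-1})\}$.
These sets arise from pulling the vertices of $Q$ one after another.

\begin{theorem}[{\cite[Section 5.2]{grunbaum}, \cite{lee}}]\label{pulling}
Let $Q$ be a $q$-polytope, $q\ge 2$, with ordered vertices.
The sets $\{w(F_0),\ldots,w(F_{q-1})\}$ of its pulled flags are the facets of a
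triangulation $\Delta(Q)$ of the boundary complex of $Q$.
This triangulation is isomorphic to the boundary complex of a simplicial
$q$-polytope.
\end{theorem}

The {\em face ring} $\R[\Delta]$ of a simplicial complex $\Delta$ is the
polynomial ring on the vertices, modulo the monomials whose support is not a
face.
We need one case of the hard Lefschetz theorem.

\begin{theorem}[\cite{stanley}]\label{lefschetz}
Let $\Delta$ be the boundary complex of a simplicial $(2j+1)$-polytope.
There are linear forms $\theta_1$, \ldots, $\theta_{2j+1}$, $\omega$ such that,
in the graded ring $\R[\Delta]/(\theta_1,\ldots,\theta_{2j+1})$, multiplication
by $\omega$ maps the part of degree $j$ onto the part of degree $j+1$.
\end{theorem}

\section{Results for simplicial polytopes}

If $\mathcal A$ is a set of $j$-dimensional faces of a simplicial complex, write
$\partial\mathcal A$ for the set of $(j-1)$-faces contained in members of
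$\mathcal A$.
The following inequality is due to Kalai \cite{kalai}, with a better constant.
We include the short proof.

\begin{lemma}\label{shadow}
Let $j\ge 1$, and let $\mathcal A$ be a set of $j$-faces of a simplicial
$(2j+1)$-polytope.
Then $|\mathcal A|\le c_j|\partial\mathcal A|$, where
$c_j=(2j+2)\binom{2j-1}{j}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the boundary complex, and $K$ the subcomplex generated by
$\mathcal A$.
By Theorem~\ref{lefschetz}, the part of $\R[\Delta]$ of degree $j+1$ lies in an
ideal generated by $2j+2$ linear forms.
The same is true of the quotient ring $\R[K]$.
Hence
$$|\mathcal A|\le\dim\R[K]_{j+1}\le(2j+2)\dim\R[K]_j.$$
The support of a nonzero monomial of degree $j$ in $\R[K]$ is contained in a
member of $\partial\mathcal A$.
Each such member has $j$ vertices, and there are $\binom{2j-1}{j}$ monomials of
degree $j$ in $j$ variables.
\end{proof}

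The next theorem says that a facet of a simplicial polytope can be charged to
every second one of its vertices.
When all the $N_i$ equal the number of vertices, it is the asymptotic Upper
Bound Theorem.

\begin{theorem}\label{ordered}
For each $q\ge 2$ there is a constant $B_q$ with the following property.
Let $\Delta$ be the boundary complex of a simplicial $q$-polytope with vertices
labeled $1,2,\ldots,n$, and let $N_1$, \ldots, $N_{\half{q}}$ be positive
numbers.
Then the number of facets $\{w_1>w_2>\cdots>w_q\}$ of $\Delta$ with
$$w_{2i}\le N_i\qquad(1\le i\le\half{q})$$
is at most $B_q\,N_1N_2\cdots N_{\half{q}}$.
\end{theorem}

\begin{proof}
Put $J=\half{(q-1)}$.
For $0\le j\le J$, let $\mathcal F_j$ be the set of faces of $\Delta$ with
$q-1-j$ vertices which, written in decreasing order as
$$a_1>\cdots>a_j>w_{2j+2}>w_{2j+3}>\cdots>w_q,$$
satisfy $a_i\le N_i$ for $1\le i\le j$, and $w_{2i}\le N_i$ for
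$j<i\le\half{q}$.
Deleting $w_1$ from a facet of the kind to be counted gives a member of
$\mathcal F_0$.
A ridge lies in two facets, so there are at most $2|\mathcal F_0|$ such facets.

We claim that $|\mathcal F_{j-1}|\le c_j|\mathcal F_j|$ for $1\le j\le J$.
Write a member of $\mathcal F_{j-1}$ as $A\cup T$, where
$$A=\{a_1,\ldots,a_{j-1},w_{2j},w_{2j+1}\},\qquad
  T=\{w_{2j+2},\ldots,w_q\}.$$
Fix $T$, which may be empty, and let $\mathcal A_T$ be the set of all $A$ that
occur with it.
The link of $T$ in $\Delta$ is the boundary complex of a simplicial polytope of
dimension $q-|T|=2j+1$, and $\mathcal A_T$ is a set of $j$-faces of this link.
By Lemma~\ref{shadow}, $|\mathcal A_T|\le c_j|\partial\mathcal A_T|$.

For $1\le i\le j$, the $i$th largest element of a set $A\in\mathcal A_T$ is at
most $N_i$; when $i=j$ this element is $w_{2j}$.
Deleting an element of $A$ does not increase the $i$th largest element.
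So if $A'\in\partial\mathcal A_T$, then $A'\cup T\in\mathcal F_j$.
The face $A'\cup T$ determines $T$, which consists of its $q-2j-1$ smallest
vertices.
Summing over $T$ proves the claim.

Finally, a member of $\mathcal F_J$ has exactly $\half{q}$ vertices.
They are $a_1$, \ldots, $a_J$ if $q$ is odd, and $a_1$, \ldots, $a_J$, $w_q$ if
$q$ is even.
In both cases the $i$th of them is at most $N_i$.
Thus $|\mathcal F_J|\le N_1\cdots N_{\half{q}}$, and we may take
$B_q=2c_1\cdots c_J$.
\end{proof}

\section{Flag vectors of general polytopes}

Now let $P$ be any $d$-polytope, $d\ge 3$, with $n$ vertices and $m$ facets.
First we reduce the problem to counting pulled flags.

\begin{lemma}\label{reduce}
For any ordering of the vertices, $\fl(P)$ is at most $d!$ times the number of
pulled flags of $P$.
\end{lemma}

\begin{proof}
Let $F_0\subset\cdots\subset F_{d-1}$ be a complete flag of $P$.
We choose simplices $\sigma_0\subset\cdots\subset\sigma_{d-1}$ of $\Delta(P)$
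with $\dim\sigma_i=i$ and $\sigma_i\subseteq F_i$.
Start with $\sigma_0=F_0$.
Since $\Delta(P)$ triangulates $F_i$, the simplex $\sigma_{i-1}$ is a face of
some $i$-simplex $\sigma_i\subseteq F_i$.
The only $i$-face of $P$ containing $\sigma_i$ is $F_i$, so different flags of
$P$ give different chains of simplices.
Each facet of $\Delta(P)$ is the top of $d!$ such chains.
\end{proof}

Next we choose an ordering in which large faces are met early.

\begin{lemma}\label{net}
Let $\lambda=3d\log n$.
The vertices of $P$ can be ordered so that, for all nonempty faces
$F\subset G$, including $G=P$, the vertex $w(F)$ is among the first
$\lceil\lambda|G|/|F|\rceil$ vertices of $G$.
\end{lemma}

\begin{proof}
Take a uniformly random ordering.
Fix $F\subset G$, and put $p=\lceil\lambda|G|/|F|\rceil$.
If $p\ge|G|$ the condition holds automatically.
Otherwise it fails with probability at most
$$(1-|F|/|G|)^p\le e^{-\lambda}=n^{-3d}.$$
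A nonempty proper face is determined by a list of $d$ of its vertices,
repetitions allowed, that span its affine hull.
So there are at most $n^d(n^d+1)<n^{3d}$ pairs $F\subset G$, and some ordering
works for all of them.
\end{proof}

For a real number $t\ge 1$ define
$$\eta(d,t)=\sum_{i=2}^{d}\max\left(0,\ 1-\frac{t}{\half{i}}\right).$$
Here is the main result.

\begin{theorem}\label{main}
For each $d\ge 3$ there is a constant $C_d$ such that, for every $d$-polytope
$P$ with $n$ vertices and $m$ facets, and every real $t\ge 1$,
$$\fl(P)\le C_d\,(\log n)^{3d/2}\;n^{t}\,m^{\eta(d,t)}.$$
The same bound holds with $n$ and $m$ interchanged.
\end{theorem}

\begin{proof}
The last statement follows from the first by polarity.
Order the vertices as in Lemma~\ref{net}.
By Lemma~\ref{reduce} it suffices to bound the number of pulled flags.

Let $F_0\subset\cdots\subset F_{d-1}$ be a pulled flag, and put $F_d=P$.
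Its {\em type} is the sequence $(k_1,\ldots,k_d)$, where $k_i$ is the power of 2
with $k_i\le|F_i|<2k_i$.
Thus $2=k_1\le k_2\le\cdots\le k_d\le n$, and there are at most
$(\log n/\log 2)^d$ types.
Fix a type, and let $M$ be the number of pulled flags of this type.
Put $r_i=k_i/k_{i-1}$ for $2\le i\le d$.
Then
\begin{equation}\label{ratios}
r_i\ge 1\qquad\mbox{and}\qquad r_2r_3\cdots r_d\le n.
\end{equation}

We give one bound on $M$ for each $q$ with $2\le q\le d$.
A facet of a face $G$ of $P$ is the intersection of $G$ with a facet of $P$, so
every face of $P$ has at most $m$ facets.
Choosing from the top down, we see that there are at most $m^{d-q}$
possibilities for the chain $F_q\subset\cdots\subset F_d$.

Fix this chain, and label the vertices of $F_q$ by $1,2,\ldots,|F_q|$ in the
induced order.
The remaining faces $F_0\subset\cdots\subset F_{q-1}$ form a pulled flag of the
$q$-polytope $F_q$.
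This flag is determined by the facet $\{w_1>\cdots>w_q\}$ of $\Delta(F_q)$,
where $w_i=w(F_{i-1})$.
For $1\le j\le\half{q}$, Lemma~\ref{net} gives
$$w_{2j}\le\left\lceil\lambda\,\frac{|F_q|}{|F_{2j-1}|}\right\rceil
  \le 4\lambda\,\frac{k_q}{k_{2j-1}}
  =4\lambda\,r_{2j}r_{2j+1}\cdots r_q.$$
By Theorem~\ref{pulling}, we may apply Theorem~\ref{ordered} to $\Delta(F_q)$,
with $N_j$ equal to the right-hand side.
For $2\le i\le q$, the factor $r_i$ appears in $N_j$ exactly when $2j\le i$, and
so it appears $\half{i}$ times in the product of the $N_j$.
Let $B=\max_{2\le q\le d}B_q$.
We have shown that
\begin{equation}\label{level}
M\le B\,(4\lambda)^{d/2}\;m^{d-q}\prod_{i=2}^{q}r_i^{\half{i}}
\qquad(2\le q\le d).
\end{equation}

It remains to take a weighted geometric mean of these $d-1$ bounds.
Set
$$p_i=\min\left(1,\ \frac{t}{\half{i}}\right)\quad(2\le i\le d),
  \qquad p_{d+1}=0,$$
and give the $q$th bound the weight $\mu_q=p_q-p_{q+1}$.
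The weights are nonnegative, and $\mu_i+\cdots+\mu_d=p_i$.
In particular they add up to $p_2$, which is 1 because $t\ge 1$.
In the geometric mean the exponent of $r_i$ is $\half{i}\,p_i\le t$, and the
exponent of $m$ is
$$\sum_{q=2}^{d}\mu_q(d-q)=\sum_{i=3}^{d}\ \sum_{q=2}^{i-1}\mu_q
  =\sum_{i=3}^{d}(1-p_i)=\eta(d,t).$$
So (\ref{ratios}) and (\ref{level}) give
$M\le B\,(4\lambda)^{d/2}\,n^t\,m^{\eta(d,t)}$.
Summing over all types completes the proof.
\end{proof}

For $t=\half{d}$ we have $\eta(d,t)=0$, and the theorem is the asymptotic Upper
Bound Theorem, apart from the logarithms.
Smaller values of $t$ trade powers of $n$ for powers of $m$.
The bound also applies to the toric $h$-vector and to the coefficients of the
$cd$-index, since these are linear functions of the flag vector.

\section{Polytopes with few facets}

Choosing $t$ to suit the number of facets gives the result announced in the
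introduction.

\begin{theorem}\label{exponent}
Fix $d\ge 3$ and $\beta\ge 1$.
If $P$ is a $d$-polytope with at most $n$ vertices and at most $n^\beta$ facets,
then
$$\fl(P)=O\left(n^{\beta(1-e^{-1/(2\beta)})(d+1)}\right),$$
with a constant depending only on $d$ and $\beta$.
In particular, a $d$-polytope with at most $n$ vertices and at most $n$ facets
has $O(n^{0.3935(d+1)})$ flags.
\end{theorem}

\begin{proof}
Let $t=\frac12(d+1)e^{-1/(2\beta)}$.
Then $t\ge 2e^{-1/2}>1$ and $2t<d+1$.
For $i<x<i+1$ we have $\half{i}<x/2$, and hence
$$\max\left(0,\ 1-\frac{t}{\half{i}}\right)
  \le\max\left(0,\ 1-\frac{2t}{x}\right).$$
The inequality is strict when $x>2t$.
Integrating over $2<x<d+1$ gives
$$\eta(d,t)<\int_{2t}^{d+1}\left(1-\frac{2t}{x}\right)dx
  =d+1-2t-\frac{t}{\beta}.$$
Therefore
$$t+\beta\,\eta(d,t)<\beta(d+1-2t)=\beta(1-e^{-1/(2\beta)})(d+1).$$
Now apply Theorem~\ref{main}; the strict inequality absorbs the logarithms.
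\end{proof}

In a given dimension it is better to minimize $t+\eta(d,t)$ directly.
The table lists the resulting exponents for polytopes with at most $n$ vertices
and at most $n$ facets, ignoring logarithms.
The last two entries in the third row are rounded up.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccccccccc}
d & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 20 & 50\\ \hline
\mbox{Upper Bound Theorem} & 2 & 3 & 3 & 4 & 4 & 5 & 5 & 10 & 25\\
\mbox{Theorem~\ref{main}} & 2 & \frac73 & \frac83 & \frac{19}{6} & \frac72
   & \frac{39}{10} & \frac{43}{10} & 7.86 & 19.67\\
\mbox{joins of polygons} & 2 & 2 & 2 & 3 & 3 & 3 & 4 & 7 & 17\\ \hline
t & 2 & 2 & 2 & 2 & 3 & 3 & 3 & 6 & 15
\end{array}
$$

Theorem~\ref{main} can also be read as a lower bound on the number of facets of
a polytope with many faces.

\begin{corollary}\label{threshold}
Let $d\ge 4$ and $D=\half{d}$.
A $d$-polytope with $n$ vertices and $m$ facets satisfies
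$$\fl(P)\le C_d\,(\log n)^{3d/2}\;n^{D-1}\cdot
  \begin{cases} m^{1/D} & \mbox{if $d$ is even,}\\
                m^{2/D} & \mbox{if $d$ is odd.}\end{cases}$$
So if a sequence of $d$-polytopes with $n\to\infty$ vertices has $n^{D-o(1)}$
flags, then it has at least $n^{D-o(1)}$ facets for $d$ even, and at least
$n^{D/2-o(1)}$ facets for $d$ odd.
\end{corollary}

\begin{proof}
Take $t=D-1$.
The only nonzero terms of $\eta(d,t)$ are those with $\half{i}=D$, and each of
them is $1/D$.
\end{proof}

The Upper Bound Theorem for the polar polytope gives only $m\ge n^{1-o(1)}$
here.
The corollary shows that in even dimensions a polytope, simplicial or not, can
have nearly the maximum number of faces only by having nearly the maximum number
of facets.
Its first statement also shows that the exponent $\half{d}$ is lowered for all
$d\ge 6$ when $m\le n$.

\section{Joins of cyclic polytopes}

To see how close these bounds are to the truth, we compare them with a standard
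construction.
The {\em join} of several polytopes is their convex hull after they have been
placed in independent affine subspaces.
Its face lattice is the product of the face lattices of the factors.

\begin{proposition}\label{joins}
Let $a_1$, \ldots, $a_r$ be positive integers with $\sum(2a_i+1)\le d+1$, and
let $a=\max a_i$.
There are $d$-polytopes with $\Theta(n)$ vertices, $\Theta(n^{a})$ facets, and
$\Theta(n^{a_1+\cdots+a_r})$ faces and flags.
\end{proposition}

\begin{proof}
The cyclic $2a_i$-polytope with $n$ vertices has $\Theta(n^{a_i})$ facets,
faces and flags.
Take the join of these $r$ polytopes and $d+1-\sum(2a_i+1)$ points.
Under joins the numbers of vertices add, and so do the numbers of facets.
The numbers of faces multiply, and the numbers of complete flags multiply up to
a constant factor.
\end{proof}

Taking all $a_i=1$ gives the joins of polygons in the table.

The choice $r=1$, $a_1=d/2$ shows that Corollary~\ref{threshold} is sharp, up to
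logarithms, for $d$ even and $m=\Theta(n^{D})$.
If $d\equiv 1\pmod 4$, take $r=2$ and $a_1=a_2=D/2$.
The resulting polytopes have $\Theta(n^{D})$ flags and only $\Theta(n^{D/2})$
facets.
So in both cases the corollary gives the exact exponent of the number of facets
needed to reach the order of the Upper Bound Theorem.

Finally, let $\beta$ be a positive integer, and take all $a_i=\beta$.
This gives polytopes with $O(n)$ vertices, $O(n^\beta)$ facets, and
$\Theta(n^{\beta\lfloor(d+1)/(2\beta+1)\rfloor})$ faces.
For large $d$, then, the best exponent divided by $d+1$ lies asymptotically
between
$$\frac12-\frac{1}{4\beta+2}\qquad\mbox{and}\qquad
  \beta(1-e^{-1/(2\beta)})=\frac12-\frac{1}{8\beta}+O(\beta^{-2}).$$
Thus a bound of $n^\beta$ on the number of facets saves a fraction of order
$1/\beta$ in the exponent of the Upper Bound Theorem.
Theorem~\ref{exponent} finds this order correctly, and for large $\beta$ it
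gives the saving to within a factor of about 2.

\section{Conclusion}

For polytopes with at most $n$ vertices and at most $n$ facets, the exponent of
the largest face lattice is now known to lie between $\lfloor(d+1)/3\rfloor$ and
$0.3935(d+1)$.
Closing this gap remains open, and the case $d=6$, where the exponent lies
between 2 and $7/3$, seems a good place to start.
Our proof uses convexity only through the Lefschetz property of pulling
triangulations and their links.
In dimension 4 it gives the exponent $3/2$, which is weaker than the $4/3$ that
Edelsbrunner and Sharir obtained from incidence geometry.
This suggests that a further improvement may come from combining the two
methods.

\end{document}
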